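# Global Locking in Large Systems of Coupled Landau-Stuart Oscillators: Exact Thresholds in the Nonlinear Frequency Shift and the Coupling Strength

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines when globally coupled Landau-Stuart oscillators synchronize from arbitrary initial conditions. Lee, Ott and Antonsen proved that, in the limit of infinite coupling, the single-cluster locked state is the only attractor if the nonlinear frequency shift satisfies $|\gamma|<\sqrt3$. Our first goal is to find the true limit of this behavior. We prove that it holds for every population size if and only if $|\gamma|\le\gamma_c=(3+2\sqrt3)^{1/2}\approx2.542$. Our second goal is to treat finite coupling. For identical oscillators we obtain the exact coupling threshold for global synchronization, for all $\gamma$ when the coupling is real, and outside an explicit wedge of parameters when it is complex. For oscillators with unequal growth rates and frequencies and $|\gamma|<\gamma_c$, we prove that one locked state attracts almost every initial condition once the coupling exceeds a bound independent of the population size. The proofs rest on a Lyapunov function that remains valid up to the onset of two-cluster states.

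**Strong mean field coupling tends to draw oscillators into a single rotating cluster. If frequency depends on amplitude, however, an oscillator of the wrong amplitude is detuned from the mean field and may never join the others. Bifurcation analysis finds such competing states, but cannot show that there are no further ones. Here we construct a quantity that decreases along orbits, however many oscillators there are. It shows that, in the strong coupling limit, no competing state of any kind appears until a synchronized population is able to hold a single oscillator away from itself.**

## I. Introduction

The Landau-Stuart equation is the normal form of a Hopf bifurcation. A globally coupled population of such units is therefore a basic model for collective motion involving both phases and amplitudes [1–4]. We consider

$$
\dot z_j=(\alpha_j+i\omega_j)z_j-(1+i\gamma)|z_j|^2z_j+\Gamma\langle z\rangle ,\qquad j=1,\dots,N. \tag{1}
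$$

Here $\langle\cdot\rangle$ is the average over $j$, $\alpha_j$ and $\omega_j$ are the growth rates and natural frequencies, $\gamma$ is the nonlinear frequency shift, and $\Gamma>0$ is the coupling strength. A *locked state* is a solution that rotates rigidly about the origin at a constant rate.

Lee, Ott and Antonsen [1] studied the limit $\Gamma\to\infty$. They showed that for $|\gamma|<\sqrt3$ the distance between any two oscillators decreases, so that the only attractor is a single-cluster locked state. At larger shifts they found other attractors, for example a two-cluster locked state at $\gamma=4.2$.

This leaves three questions: (i) at what value of $\gamma$ is uniqueness of the attractor actually lost, (ii) what is the corresponding condition for identical oscillators at finite coupling, and (iii) does uniqueness survive at finite $\Gamma$ when the $\alpha_j$ and $\omega_j$ are spread and $N$ is arbitrarily large?

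## II. Formulation, background and outline

Let $c=1+i\gamma$. Measuring $z_j$ in units of $\sqrt\Gamma$ and time in units of $1/\Gamma$ turns (1) into

$$
\dot z_j=a_jz_j-c|z_j|^2z_j+\langle z\rangle,\qquad a_j=(\alpha_j+i\omega_j)/\Gamma . \tag{2}
$$

The strong coupling limit of Ref. [1] is

$$
\dot z_j=-c|z_j|^2z_j+\langle z\rangle . \tag{3}
$$

Equation (3) is the case $K=1$, $\eta=0$ of the standard model of identical oscillators, the mean field complex Ginzburg-Landau equation [3,4],

$$
\dot z_j=z_j-c|z_j|^2z_j+Kb\,(\langle z\rangle-z_j),\qquad b=1+i\eta,\quad K>0. \tag{4}
$$

Its single-cluster locked state traces out the circle $\mathcal S=\{z_1=\dots=z_N,\ |z_j|=1\}$. We call (4) *globally synchronizing* if $z_j-z_k\to0$ for all $j,k$, for every $N$ and every initial condition.

Write $q=b/c=\rho e^{i\psi}$. Since $b$ and $c$ have positive real parts, $|\psi|<\pi$. Define

$$
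K_*=\frac1{2\rho(1+\cos\psi)}
=\frac{1+\gamma^2}{2\left[1+\eta\gamma+\sqrt{(1+\eta^2)(1+\gamma^2)}\right]} . \tag{5}
$$

For $\eta=0$ we have $K_*=|c|^2/(2+2|c|)$. In that case $K_*\le1$ is equivalent to $|c|\le1+\sqrt3$, that is, to

$$
|\gamma|\le\gamma_c=\sqrt{3+2\sqrt3}. \tag{6}
$$

We shall prove the following answers to the three questions.

**Result 1.** *If $|\gamma|\le\gamma_c$, every solution of (3) tends to $\mathcal S$ or to the origin, and the initial conditions leading to the origin have Lebesgue measure zero. If $|\gamma|>\gamma_c$, then for all sufficiently large $N$ a two-cluster locked attractor coexists with $\mathcal S$.*

**Result 2.** *Suppose that $\gamma(\gamma+\eta)\ge0$ or $\gamma^2\le3$. (This includes real coupling with any $\gamma$.) Then (4) is globally synchronizing if and only if*

$$
K\ge\max\{1,K_*\}. \tag{7}
$$

*When (7) holds, every solution tends to $\mathcal S$, apart from a set of measure zero that tends to the origin. For the remaining $(\gamma,\eta)$, condition (7) is necessary and $K\ge(1+\gamma^2)/4$ is sufficient.*

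**Result 3.** *For each $|\gamma|<\gamma_c$ there is an $\epsilon_0(\gamma)>0$ with the following property. For every $N$, if $\max_j|\alpha_j+i\omega_j|\le\epsilon_0\Gamma$, then (1) has a linearly stable locked state whose orbit attracts almost every initial condition exponentially fast. This is false for every $|\gamma|>\gamma_c$.*

We now review the closest earlier work. Incoherent, clustered and chaotic states of (4) were found in Refs. [3,4] and examined further in Refs. [5,6]. Daido and Nakanishi [7] showed analytically that nonsynchronized solutions exist for real coupling when the frequency shift is large. Kemeth et al. [8,9] followed the saddle-node bifurcations of two-cluster states by numerical continuation and by a center manifold expansion. They observed that the most unbalanced state is the first to appear as the coupling is reduced (see also Ref. [10]). Our proof that (7) is necessary uses this known mechanism, and we claim no novelty for it. What is new is sufficiency, which requires excluding all other invariant sets.

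Among rigorous convergence results, Ref. [11] treats identical oscillators on general graphs, with $\gamma=0$ and initial phases confined to an arc. Reference [12] proves phase synchronization for unequal amplitudes when the initial data lie in a sector. For unrestricted data and $\gamma\ne0$, the best result for (3) known to us is the bound $\sqrt3$ of Ref. [1].

The argument behind that bound treats $\langle z\rangle$ as an arbitrary common drive. Ours uses the fact that it is the mean of the driven oscillators. We work with the Ginzburg-Landau energy, giving an adjustable weight to part of its quartic term. Energies with an adjustable quartic weight are a familiar tool for bounding solutions of the complex Ginzburg-Landau partial differential equation [13]. The ingredient that makes the method exact here is the moment inequality (15).

Section III constructs the Lyapunov function. Section IV uses it to prove the sufficiency statements of Results 1 and 2, and Sec. V proves their converses. Section VI proves Result 3. Section VII summarizes and states what remains open.

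## III. A Lyapunov function for identical oscillators

We consider (4), and write $\|f\|^2=\langle|f|^2\rangle$ and

$$
m=\langle z\rangle,\quad M=|m|^2,\quad P=\|z\|^2,\quad
\sigma=P-M=\|z-m\|^2,\quad D=\big\langle(|z|^2-P)^2\big\rangle .
$$

Thus $\sigma$ is the variance of the states and $D$ is the variance of the intensities. Equation (4) gives

$$
\tfrac12\dot P=G-D,\qquad G=P-P^2-K\sigma . \tag{8}
$$

In particular $\dot P\le2P(1-P)$. Hence solutions are bounded for $t\ge0$, and the region $P\le1$ is forward invariant.

*Splitting of the vector field.* Let $s=P+K-1$ and

$$
h_j=Km-sz_j,\qquad n_j=(|z_j|^2-P)z_j .
$$

Then (4) reads

$$
\dot z_j=bh_j-cn_j+i\,[\eta(P-1)-\gamma P]\,z_j , \tag{9}
$$

where the last term is a common rotation. Direct expansion gives, for $P>0$,

$$
\langle z^*h\rangle=G,\qquad \langle z^*n\rangle=D,\qquad
\|h\|^2=\frac{K^2M\sigma+G^2}{P}. \tag{10}
$$

*The function $W$.* For a weight $\mu\ge0$, to be chosen below, define

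$$
W=K\sigma+\tfrac12(1-P)^2+\tfrac12\mu D . \tag{11}
$$

This function is nonnegative and vanishes exactly on $\mathcal S$. The usual Ginzburg-Landau energy is the case $\mu=1$. Its differential is

$$
dW=s\,dP-K\,dM+\tfrac12\mu\,dD=-2\,\mathrm{Re}\langle(h-\mu n)^*dz\rangle .
$$

A common rotation does not change $W$. Since $\mathrm{Re}\,b=\mathrm{Re}\,c=1$, Eq. (9) therefore yields $\dot W=-2Q$, where

$$
Q=\|h\|^2+\mu\|n\|^2-\mathrm{Re}\big[(c+\mu b^*)J\big],\qquad J=\langle h^*n\rangle . \tag{12}
$$

*A bound on $J$.* By (10),

$$
J+sD=Km^*\langle n\rangle=Km^*\big\langle(|z|^2-P)(z-m)\big\rangle .
$$

The Cauchy-Schwarz inequality then gives

$$
|J+sD|^2\le K^2M\sigma D . \tag{13}
$$

For any complex $J$ and real $y$,

$$
|J+y|^2=(|J|-y)^2+2y\,(|J|+\mathrm{Re}\,J). \tag{14}
$$

Suppose that $K\ge1$ and $0<P\le1$. Then $s-KP=(K-1)(1-P)\ge0$. If $D>0$, Eqs. (13) and (14) with $y=sD$ give

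$$
|J|+\mathrm{Re}\,J\le \frac{K^2M\sigma}{2s}\le\frac{KM\sigma}{2P}.
$$

If $D=0$, then $J=0$ and the same bound holds. Using (10), we arrive at

$$
|J|+\mathrm{Re}\,J\le\frac1{2K}\left(\|h\|^2-\frac{G^2}{P}\right). \tag{15}
$$

When $K=1$ we have $s=KP$, and (15) holds for all $P>0$.

Inequality (15) confines $J/\|h\|^2$ to the parabolic region $|\zeta|+\mathrm{Re}\,\zeta\le1/(2K)$, for every configuration and every $N$. By (5), $K_*$ is the coupling at which the boundary of this region passes through the point $q$.

## IV. Condition for global attraction of the single-cluster locked state

Throughout this section $K\ge1$.

### A. Choice of the weight

We show that $Q\ge0$ for $0<P\le1$ in each of three cases.

*Case (a): $|\eta|<|\gamma|$ and $K\ge K_*$.* Here $\rho<1$. Set

$$
\mu=\frac{1-\rho}{\rho\,(1+\rho-2\rho\cos\psi)},\qquad
\lambda=1-\mu\rho^2=\frac{|1-q|^2}{1+\rho-2\rho\cos\psi}. \tag{16}
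$$

Both numbers are positive. In the Appendix we verify that

$$
c+\mu b^*=2\mu q^*+2\lambda K_*(1+e^{-i\psi}). \tag{17}
$$

Inserting (17) in (12) and completing the square gives the identity

$$
Q=\mu\|n-qh\|^2+\lambda\Big\{\|h\|^2-2K_*\,\mathrm{Re}\big[(1+e^{-i\psi})J\big]\Big\}. \tag{18}
$$

Since $\mathrm{Re}[(1+e^{-i\psi})J]\le\mathrm{Re}\,J+|J|$, it follows from (15) that

$$
Q\ge\mu\|n-qh\|^2+\lambda\left(1-\frac{K_*}K\right)\|h\|^2+\lambda\frac{K_*}{K}\frac{G^2}{P}. \tag{19}
$$

Each term is nonnegative. For real coupling, (16) reduces to

$$
\mu=\frac{|c|^2}{|c|+2},\qquad\lambda=\frac{|c|+1}{|c|+2}. \tag{20}
$$

With these values, (17)–(19) extend by continuity to $\gamma=0$.

*Case (b): $\gamma\neq0$ and $\eta/\gamma\ge1$.* Take $\mu=\gamma/\eta\in(0,1]$, so that $c+\mu b^*=1+\mu$. By (15), $\mathrm{Re}\,J\le\|h\|^2/4$. Hence

$$
Q\ge\tfrac12\|h\|^2 . \tag{21}
$$

*Case (c): $K\ge|c|^2/4$, with any $\eta$.* Take $\mu=0$. Since $c=\tfrac12|c|^2(1+c/c^*)$, we have $\mathrm{Re}(cJ)\le\tfrac12|c|^2(|J|+\mathrm{Re}\,J)$. Hence

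$$
Q\ge\left(1-\frac{|c|^2}{4K}\right)\|h\|^2+\frac{|c|^2}{4K}\frac{G^2}{P}. \tag{22}
$$

These cases cover all the sufficiency statements of Result 2. If $\gamma^2\le3$, case (c) applies for every $K\ge1$. Otherwise, the hypothesis $\gamma(\gamma+\eta)\ge0$ means $\eta/\gamma\ge-1$. The range $\eta/\gamma>-1$ falls under (a) or (b). For $\eta=-\gamma$, Eq. (5) gives $K_*=|c|^2/4$, so (c) applies. Case (c) also gives the sufficient condition for the remaining parameters.

### B. Limit sets

The forward limit set of any solution is nonempty, compact, connected and invariant.

Suppose first that $P>1$ for all time. Then $P\to1$ by (8), so $P\equiv1$ on the limit set. There (8) gives $K\sigma+D=0$, and the limit set lies in $\mathcal S$.

Otherwise $P\le1$ from some time on, and $W$ is then nonincreasing. It follows that $W$ is constant and $Q=0$ on the limit set. Consider an orbit in that set other than the origin, so that $P>0$ along it. We claim that $h=0$ on this orbit.

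In case (a), Eq. (19) gives $G=0$ and $n=qh$, even when $K=K_*$. By (10), $D=qG=0$. Thus $n=0$, and so $h=0$.

In case (b), the claim follows at once from (21).

In case (c), Eq. (22) gives $G=0$ along the orbit. Then $K\sigma=P-P^2$, and $W=(1-P^2)/2$. Since $W$ is constant, so is $P$, and (8) gives $D=0$. Hence $J=0$ and $\|h\|^2=Q=0$.

Because $s>0$, the equation $h=0$ makes all the $z_j$ equal. It then requires $s=K$, that is, $P=1$. Thus the limit set is contained in $\mathcal S\cup\{0\}$. Being connected, it is either the origin or a subset of $\mathcal S$.

### C. Orbits that remain near the origin

We treat (2) and (4) together, since both will be needed. Let

$$
B=\{z:\max_j|z_j|\le r\},\qquad r^2=\frac1{12|c|},
$$

and in the case of (2) assume that $|a_j|\le1/4$.

Each equation consists of a linear part and a remainder. The linear part multiplies uniform vectors by $1$. It multiplies vectors of zero mean by a number with nonpositive real part, namely $0$ for (2) and $1-Kb$ for (4). The remainder consists of the cubic term and, for (2), the term $a_jz_j$. On $B$ its Lipschitz constant in the norm $\|\cdot\|$ is at most $3|c|r^2+\tfrac14=\tfrac12$.

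Let $\Delta$ be the difference of two solutions that stay in $B$ for all $t\ge0$, and put

$$
Y=|\langle\Delta\rangle|^2-\|\Delta-\langle\Delta\rangle\|^2 .
$$

Then

$$
\dot Y\ge2|\langle\Delta\rangle|^2-\|\Delta\|^2=Y .
$$

Since $Y$ is bounded, $Y(0)\le0$. In particular, $\Delta(0)$ cannot be a nonzero uniform vector.

The compact set of points that never leave $B$ therefore meets each complex line parallel to $(1,\dots,1)$ at most once. By Fubini's theorem it has measure zero. So do its preimages under the flow at times $1,2,\dots$, since these maps are diffeomorphisms onto their images.

Thus *the initial conditions whose orbits eventually remain in $B$ form a set of measure zero.* This completes the sufficiency part of Result 2. Taking $K=1$ and $\eta=0$, and using (6), gives the first half of Result 1.

## V. Sharpness of the condition: Incoherent and two-cluster states

Here $\gamma$ and $\eta$ are arbitrary. If $K<1$ and $N\ge2$, Eq. (4) has the incoherent solution [3,4]

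$$
z_j=\sqrt{1-K}\;e^{i(\Omega t+2\pi j/N)},\qquad\Omega=-K\eta-\gamma(1-K).
$$

So $K\ge1$ is necessary, and it remains to consider $1\le K<K_*$.

*Existence of two-cluster states.* Place a fraction $1-\xi$ of the oscillators at $Z$ and a fraction $\xi$ at $wZ$. With $X=|Z|^2$, Eq. (4) gives

$$
\begin{aligned}
\dot X&=2X\{1-X+\xi K\,\mathrm{Re}[b(w-1)]\},\\
\dot w&=Kb(1-w)(1-\xi+\xi w)-cX(|w|^2-1)w .
\end{aligned} \tag{23}
$$

At $\xi=0$ the first equation decouples and has the fixed point $X=1$, with eigenvalue $-2$. The second then describes one oscillator driven by the synchronized population,

$$
\dot w=Kb-L(x)w,\qquad x=|w|^2,\qquad L(x)=Kb+c(x-1). \tag{24}
$$

Its fixed points are $w=Kb/L(x)$, where $x$ is a positive root of

$$
f(x)=x|L(x)|^2-K^2|b|^2=|c|^2(x-1)\big[x^2-(1-2K\rho\cos\psi)x+K^2\rho^2\big]. \tag{25}
$$

The linearization of (24) is $\delta\dot w=-(L+cx)\,\delta w-cw^2\,\delta w^*$. It has

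$$
\text{trace}=-2(K-1+2x)<0,\qquad
\text{determinant}=|L+cx|^2-|c|^2x^2=f'(x). \tag{26}
$$

The inequality $K<K_*$ is the same as $1-2K\rho\cos\psi>2K\rho$. The quadratic factor in (25) then has two distinct positive roots. At least one differs from $1$, and is therefore a simple root of $f$.

By (26) and the implicit function theorem, the corresponding fixed point of (23) persists, with $w\ne1$, for small $\xi>0$. Choosing $\xi=1/N$ gives a nonsynchronized solution for every large $N$. This completes the proof of Result 2.

*Stability.* Suppose also that

$$
f'(1)=K^2(1+\eta^2)+2K(1+\eta\gamma)>0 . \tag{27}
$$

This is the condition for linear stability of $\mathcal S$, and it always holds for real coupling. The three roots of $f$ are then simple, and $1$ is the smallest or the largest. Choose the other extreme root, at which $f'>0$ as well. By (26), the associated fixed point of (23) is linearly stable for small $\xi$.

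The remaining perturbations of the full system sum to zero within each cluster, and so leave $\langle z\rangle$ unchanged. In the rotating frame they are governed by two real $2\times2$ matrices, one for each cluster. As $\xi\to0$, these tend to the linearizations of (24) at the two extreme roots, both of which are stable.

Thus all eigenvalues have negative real part, except for the zero eigenvalue due to rotation. The two-cluster state is an attractor coexisting with $\mathcal S$. Taking $K=1$, $\eta=0$ and $|\gamma|>\gamma_c$ completes the proof of Result 1.

## VI. Finite coupling: The effect of spreads in growth rate and frequency

We now consider (2) with $|\gamma|<\gamma_c$ and $|a_j|\le\epsilon$, where $\epsilon>0$ is small. We use $W$ with $K=1$, $\eta=0$ and the weight (20), so that $K_*<1$. In this section all constants, including those implied by $O(\cdot)$, and all smallness requirements on $\epsilon$ depend only on $\gamma$.

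### A. Behavior of the population averages

The largest amplitude $R=\max_j|z_j|$ obeys $\dot R\le(1+\epsilon)R-R^3$ almost everywhere. After a transient we may therefore assume that $|z_j|\le2$. Then $\big||z_j|^2-|z_k|^2\big|\le4|z_j-z_k|$, so $D\le16\sigma$ and

$$
\tfrac12(1-P)^2+\sigma\le W\le\tfrac12(1-P)^2+(1+8\mu)\sigma . \tag{28}
$$

For $K=1$ we have $\|h\|^2=P^2\sigma+(1-P)^2M$. Since $P=M+\sigma\le4$, it follows that

$$
P^3\sigma\le4\|h\|^2,\qquad P^3(1-P)^2\le16\|h\|^2 .
$$

By (19), $Q\ge\lambda(1-K_*)\|h\|^2$. The terms $a_jz_j$ add $O(\epsilon)$ to $\dot W$. Hence there are positive constants such that

$$
\dot W\le-C_0P^3W+C_1\epsilon,\qquad|\dot P|\le C_2 . \tag{29}
$$

With $r$ as in Sec. IV C, let $p=r^6/8$. Choose $\theta\in(0,p)$, and then $\epsilon$, so that

$$
(2+8\mu)\theta<\frac{C_0p^4}{16C_2},\qquad
C_1\epsilon\le\frac{C_0\theta^3}{16},\qquad\epsilon\le\frac{r^2}4 . \tag{30}
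$$

Put $W_-=\tfrac12(1-\theta)^2>\tfrac18$ and $W_+=\tfrac12+(1+8\mu)\theta$. There are two possibilities.

*(i) $W>W_-$ for all time.* By (29) and (30), $\dot W\le-C_0P^3/16$ whenever $P\ge\theta$. So $P<\theta$ at some time $t_0$. By (28), $W\le W_+$ whenever $P<\theta$, and at all other times $W$ is decreasing. Hence $W_-<W\le W_+$ for $t\ge t_0$.

If $P$ reached $2p$ after $t_0$, it would remain at least $p$ for a time $p/C_2$. During this time $W$ would fall by at least $C_0p^4/(16C_2)$. This is impossible by (30), since $W_+-W_-\le(2+8\mu)\theta$.

Therefore $|m|\le\sqrt{2p}=r^3/2$ for $t\ge t_0$. Equation (2) now gives $d|z_j|/dt\le-r^3/4$ whenever $|z_j|\ge r$, so the orbit eventually remains in $B$. By Sec. IV C, possibility (i) occurs only for initial conditions in a set of measure zero.

*(ii) $W\le W_-$ at some time.* By (28), $W\le W_-$ implies $P\ge\theta$, and hence $\dot W\le-C_0\theta^3W+C_1\epsilon$. The right side is negative at $W=W_-$. So the inequality $W\le W_-$ persists, and eventually $W=O(\epsilon)$. From then on,

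$$
\sigma=O(\epsilon),\qquad M=1+O(\sqrt\epsilon). \tag{31}
$$

### B. Behavior of the individual oscillators

When $N$ is large, (31) still allows a few oscillators to lie far from the rest. We now show that they cannot stay there.

In case (ii), let $w_j=z_j/m$, so that $\langle w\rangle=1$. Equation (2) becomes

$$
\begin{aligned}
\dot w_j&=1+(a_j-\Lambda-cM|w_j|^2)w_j,\qquad \dot M=2M\,\mathrm{Re}\,\Lambda,\\
\Lambda&=\dot m/m=1+\langle aw\rangle-cM\langle|w|^2w\rangle .
\end{aligned} \tag{32}
$$

By (31), for small $\epsilon$ we have $|w_j|\le3$ and $\|w-1\|=O(\sqrt\epsilon)$. Thus $\Lambda=1-c+O(\sqrt\epsilon)$. Each oscillator, with its index dropped and $x=|w|^2$, obeys

$$
\dot w=\tilde h-c\tilde n+O(\sqrt\epsilon),\qquad\tilde h=1-w,\quad\tilde n=(x-1)w .
$$

Consider the one-oscillator analogue of $W$,

$$
U=|w-1|^2+\tfrac12\mu(x-1)^2,\qquad dU=-2\,\mathrm{Re}\big[(\tilde h-\mu\tilde n)^*dw\big].
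$$

The number $\tilde J=\tilde h^*\tilde n$ satisfies $\tilde J+(x-1)^2=(x-1)(w-1)$. By (14) with $y=(x-1)^2$, this gives $|\tilde J|+\mathrm{Re}\,\tilde J\le|\tilde h|^2/2$. (If $x=1$, then $\tilde J=0$.)

The identity (18) is purely algebraic, so it applies to $\tilde h$ and $\tilde n$. It yields

$$
\dot U\le-2\lambda(1-K_*)|w-1|^2+O(\sqrt\epsilon)\,|w-1| .
$$

For $|w|\le3$ we have $|w-1|^2\le U\le(1+8\mu)|w-1|^2$. Hence eventually $|w-1|=O(\sqrt\epsilon)$. Every solution of type (ii) therefore ends up in a closed convex set

$$
\mathcal N=\big\{\langle w\rangle=1,\ \ \max_j|w_j-1|\le C_3\sqrt\epsilon,\ \ |M-1|\le C_3\sqrt\epsilon\big\}.
$$

### C. Convergence to a unique locked state

Linearize (32) at $a_j=0$, $w_j=1$, $M=1$, subject to $\langle\delta w\rangle=0$. This gives

$$
\delta\dot w_j=-\delta w_j-c(\delta w_j+\delta w_j^*),\qquad\delta\dot M=-2\,\delta M .
$$

With $\delta w_j=u_j+iv_j$, the variables $u_j$, $v_j-\gamma u_j$ and $\delta M$ decay at the rates $3$, $1$ and $2$ found in Ref. [1]. So this linear flow contracts at rate at least $1$ in the norm

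$$
\big[\langle u^2+(v-\gamma u)^2\rangle+(\delta M)^2\big]^{1/2}.
$$

The Jacobian of (32) is built from multiplications, complex conjugations and averages. On $\mathcal N$ its coefficients differ by $O(\sqrt\epsilon)$, uniformly in $j$, from their values at the point just considered. Since $|\langle f\rangle|\le\|f\|$, the Jacobian changes by $O(\sqrt\epsilon)$ in operator norm, independently of $N$.

We integrate the Jacobian along the segment joining two solutions, which lies in $\mathcal N$ by convexity. For small $\epsilon$, this shows that any two solutions remaining in $\mathcal N$ approach each other at least as fast as $e^{-t/2}$.

Comparing a solution with its own time translates shows that it converges exponentially to a fixed point of (32) in $\mathcal N$. The same estimate shows that this fixed point is unique in $\mathcal N$ and linearly stable. There $\Lambda=i\Omega$ is purely imaginary, so the fixed point is a locked state, $z_j=\sqrt M\,w_je^{i(\Omega t+\phi)}$. Since almost every solution is of type (ii), this proves the first assertion of Result 3.

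Finally, let $|\gamma|>\gamma_c$ and fix a large $N$. After removal of the common phase, the two attractors of (3) found in Sec. V are hyperbolic sinks. Both persist in (2) for all sufficiently small $a_j$, so no single locked state attracts almost every initial condition. This proves the last assertion.

## VII. Discussion and conclusions

We have shown that the energy (11), with a suitable weight on the variance of the intensities, controls the global dynamics up to the onset of two-cluster states. The main conclusions are as follows.

1. In the strong coupling limit, the single-cluster locked state is the only attractor for all $N$ exactly when $\gamma^2\le3+2\sqrt3$. This replaces the sufficient condition $\gamma^2<3$ of Ref. [1].

2. For identical oscillators with real coupling, every solution synchronizes for all $N$ exactly when
$$
K\ge\max\left\{1,\ \frac{1+\gamma^2}{2\big(1+\sqrt{1+\gamma^2}\big)}\right\}.
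$$

3. For complex coupling the exact condition is (7), except possibly in the wedge $\gamma^2>3$, $\eta/\gamma<-1$.

4. For $|\gamma|<\gamma_c$, a single locked state attracts almost all orbits of the heterogeneous system (1) above a finite coupling strength that does not depend on $N$.

The global threshold may be compared with the local one. By (27), $\mathcal S$ is linearly stable for $K>K_{\rm lin}=-2\cos\psi/\rho$, and

$$
K_*-K_{\rm lin}=\frac{(1+2\cos\psi)^2}{2\rho(1+\cos\psi)} .
$$

The two boundaries touch only at $Kb=ce^{\pm2\pi i/3}$. These are the cluster singularities of Ref. [8].

Some questions remain open. In the wedge of item 3 we have only located the threshold between $\max\{1,K_*\}$ and $(1+\gamma^2)/4$. Our thresholds are optimal as statements about all $N$, and a population of fixed size may synchronize over a wider range. For $K<1$, the incoherent solutions rule out synchronization of every orbit, but not of almost every orbit. Result 3 settles the latter question only for real coupling with $|\gamma|<\gamma_c$ and $K$ close to $1$. Finally, we have not addressed the conjecture of Ref. [1] that all attractors of (3) are clustered when $|\gamma|>\gamma_c$.

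## Appendix: Verification of Eq. (17)

In case (a), $\mathrm{Im}\,q=(\eta-\gamma)/|c|^2\ne0$. A complex number $A$ is therefore determined by $\mathrm{Re}(Aq)$ and $\mathrm{Re}\,A$, and it suffices to compare these for the two sides of (17).

First multiply both sides by $q$ and take real parts. The left side gives

$$
\mathrm{Re}\,(b+\mu|b|^2/c)=1+\mu\rho^2 .
$$

By (5), the right side gives

$$
2\mu\rho^2+2\lambda K_*\rho(1+\cos\psi)=2\mu\rho^2+\lambda .
$$

These agree because $\lambda=1-\mu\rho^2$.

Next take the real part of (17) itself. The two sides give $1+\mu$ and $2\mu\rho\cos\psi+\lambda/\rho$. With $\lambda=1-\mu\rho^2$, their equality reduces to

$$
\mu\,(1+\rho-2\rho\cos\psi)=\frac{1-\rho}{\rho},
$$

which is the definition of $\mu$ in (16).

## References

[1] W. S. Lee, E. Ott and T. M. Antonsen Jr., Chaos **23**, 033116 (2013); arXiv:1304.3974.

[2] P. C. Matthews, R. E. Mirollo and S. H. Strogatz, Physica D **52**, 293 (1991).

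[3] V. Hakim and W.-J. Rappel, Phys. Rev. A **46**, R7347 (1992).

[4] N. Nakagawa and Y. Kuramoto, Prog. Theor. Phys. **89**, 313 (1993).

[5] M. Banaji, Dyn. Syst. **17**, 263 (2002).

[6] W. L. Ku, M. Girvan and E. Ott, Chaos **25**, 123122 (2015).

[7] H. Daido and K. Nakanishi, Phys. Rev. Lett. **96**, 054101 (2006); Phys. Rev. E **75**, 056206 (2007).

[8] F. P. Kemeth, S. W. Haugland and K. Krischer, Chaos **29**, 023107 (2019); arXiv:1807.11231.

[9] F. P. Kemeth, B. Fiedler, S. W. Haugland and K. Krischer, "2-cluster fixed-point analysis of mean-coupled Stuart-Landau oscillators in the center manifold," arXiv:2010.06221.

[10] N. Thomé, M. Wolfrum and K. Krischer, "Hierarchical clustering in mean-field coupled Stuart-Landau oscillators," arXiv:2503.13616.

[11] K.-W. Chen and T.-Y. Hsiao, "Global complete synchronization in networks of identical Stuart-Landau oscillators," arXiv:2601.10234.

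[12] A. P. Millán, D. Poyato, D. N. Reynolds and F. Tudisco, "Synchronization of coupled Stuart-Landau oscillators: How heterogeneity can facilitate synchronization," arXiv:2510.05243.

[13] C. R. Doering, J. D. Gibbon and C. D. Levermore, Physica D **71**, 285 (1994).
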